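\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{de}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cA}{\lvert\A\rvert}
\newcommand{\lmap}{\widehat{\Phi}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\relint}{relint}

\title{A short proof of the local criteria\\ for triangulation of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Boissonnat, Dyer, Ghosh and Wintraecken found conditions, checked one
  coordinate chart at a time, under which a map from a simplicial complex
  to a manifold is a homeomorphism. We give a short proof of their
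  theorem that needs neither local injectivity nor covering spaces. The
  map is open, and a connectedness argument shows that its fibres are
  single points: first at the vertices, then at the barycentres, and then
  everywhere. The proof allows slightly more distortion than the original
  one, and shows that the orientation hypothesis follows from the others.
\end{abstract}

\tableofcontents

\section{Introduction}

To \emph{triangulate} a manifold $M$ is to exhibit a simplicial complex
$\A$ together with a homeomorphism $H$ from its underlying space $\cA$
onto $M$. A meshing algorithm often supplies a natural candidate for $H$,
but controls it only near each vertex. Boissonnat, Dyer, Ghosh and
Wintraecken \cite[Theorem~17]{BDGW18} showed that such local control is
enough. It suffices that, in a chart around each vertex, the simplices
are well shaped, $H$ is orientation preserving and nearly isometric on
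each of them, and no foreign vertex lands in the star.

The aim of this note is a simpler proof of that theorem. Two results are
used without proof: the basic properties of the Brouwer degree, and
invariance of domain, which serves only to see that the open star of a
vertex is open in its chart.

\subsection*{Relation to other work}

Our comparisons and numbered references are to the arXiv version
\cite{BDGW18}; a journal version appeared as \cite{BDGW23}. We know of no
independent proof. The argument of \cite{BDGW18} follows a plan used for
surfaces by Amenta, Choi, Dey and Leekha \cite{ACDL02}. A version of an
embedding lemma of Whitney \cite[Appendix~II, Lemma~15a]{Whi57} is proved
by degree theory. Each star is then shrunk, and the hypotheses of
Whitney's lemma are verified on the shrunken stars. This makes $H$ a
local homeomorphism, hence a covering map, and finally the sheets of the
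covering are counted at a vertex.

We dispense with the embedding lemma, the shrunken stars, the local
homeomorphism and the covering. In their place we use one elementary
property of open maps (Lemma~\ref{lem:confine}), applied once to a star
and once to a simplex. This route is the contribution of the note.

The ingredients have earlier sources. Lemmas \ref{lem:displace} and
\ref{lem:central} are versions of \cite[Lemmas 10 and 12]{BDGW18}; for the
first we give a direct argument, which replaces an imported bound on
singular values. Our treatment of the vertices is in essence that of
\cite[Lemma~16]{BDGW18}. That positivity of the degree forces a map with
finite fibres to be open is classical; see Titus and Young \cite{TY62},
and Lipman \cite[Lemma~2]{Lip13} for piecewise linear maps. Openness is
also noted in \cite[Appendix~C]{BDGW18}, and it is used in the proof of
Whitney's lemma, as it is here, to pass from generic points to all
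points. Lemma~\ref{lem:confine} is a form of a standard fact about open
maps, found for example in Andrews \cite{And58}. All of these ingredients
are proved below.

\subsection*{Outline}

Section~\ref{sec:criteria} lists the criteria, derives two metric
estimates, and shows that $H$ is open and injective. The theorem is
concluded in Section~\ref{sec:main}. Appendix~\ref{app:degree} states the
properties of the degree that we quote.

\section{The homeomorphism criteria}
\label{sec:criteria}

Throughout, $m\geq 1$, $M$ is a (Hausdorff) $m$-manifold, $\A$ is a
finite simplicial complex such that $\cA$ is an $m$-manifold without
boundary, and $H\colon\cA\to M$ is a map. The maximal simplices of $\A$
all have dimension $m$, so their relative interiors are open in $\cA$ and
have dense union. We put $\kappa=m/(m+1)\geq\frac12$, and write $B(c,r)$
for the open ball in $\R^m$ with centre $c$ and radius $r$.

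\begin{notation}[stars and simplex quality]
  Simplices are closed. For a vertex $p$, the \emph{star} $\St(p)$ is the
  union of the simplices containing $p$, and $\lambda_p$ is the
  barycentric coordinate of $p$, equal to $0$ off the star. The
  \emph{open star} is $\st(p)=\{\lambda_p>0\}$; it contains no vertex
  other than $p$.

  Let $\sigma\subset\R^m$ be an $m$-simplex, with diameter $L(\sigma)$.
  The \emph{altitude} of a vertex is its distance to the affine hull of
  the other vertices; the gradient of its barycentric coordinate has
  length equal to the reciprocal of the altitude. The \emph{thickness} of
  $\sigma$ is $t(\sigma)=a/(mL(\sigma))$, where $a$ is the least
  altitude. At the barycentre $b$ all barycentric coordinates equal
  $1/(m+1)$, and therefore
  \begin{equation}
    \label{eq:inball}
    B\bigl(b,\,\kappa\, t(\sigma)L(\sigma)\bigr)\subset\sigma .
  \end{equation}
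\end{notation}

\begin{de}[compatible atlases]
  The map $H$ has \emph{compatible atlases} if $M$ is covered by
  connected charts $(U_p,\phi_p)$, one for each vertex $p$ of $\A$, with
  two properties. First, $H(\St(p))\subset U_p$. Second, the map
  $\lmap_p\colon\St(p)\to\R^m$ that is affine on simplices and equals
  $\phi_p\circ H$ at the vertices is an embedding.
\end{de}

Once $p$ has been chosen, a hat denotes the image under $\lmap_p$. The
images of $\St(p)$ and $\st(p)$ are written $\St(\hat p)$ and
$\st(\hat p)$; the latter is open in $\R^m$ by invariance of domain. In
these coordinates $H$ becomes
\[
  F_p=\phi_p\circ H\circ\lmap_p^{-1}\colon\St(\hat p)\to\R^m ,
\]
a map that fixes every vertex of $\St(\hat p)$.

\begin{hyp}[the criteria]
  \label{hyp:criteria}
  \leavevmode
  \begin{enumerate}
  \item[(1)] \textbf{compatible atlases}\, $H$ has compatible atlases.
  \item[(2)] \textbf{simplex quality}\, For each vertex $p$, the
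    $m$-simplices $\sigma$ of $\St(\hat p)$ have
    $0<s_0\leq L(\sigma)\leq L_0$ and $t(\sigma)\geq t_0>0$.
  \item[(3)] \textbf{distortion control}\, On each such $\sigma$, the map
    $F_p$ preserves orientation, meaning that $\deg(F_p,\intr\sigma,w)=1$
    for $w\in F_p(\intr\sigma)$, and
    \[
      (1-\xi)|x-y|\leq|F_p(x)-F_p(y)|\leq(1+\xi)|x-y|
      \qquad(x,y\in\sigma),
    \]
    where
    \begin{equation}
      \label{eq:xi}
      0\leq\xi<\frac{\kappa^2s_0t_0^2}{2L_0}.
    \end{equation}
  \item[(4)] \textbf{vertex sanity}\, Whenever $p,q$ are vertices with
    $H(q)\in U_p$ and $\phi_p(H(q))\in\St(\hat p)$, we have
    $q\in\St(p)$.
  \end{enumerate}
\end{hyp}

These are the hypotheses of \cite[Theorem~17]{BDGW18}, except that
\eqref{eq:xi} relaxes the bound $\xi<s_0t_0^2/(12L_0)$ imposed there. We
assume them from now on. Since $t_0\leq1$ we have $\xi<1$, so $F_p$ is
bi-Lipschitz on each simplex. In particular, $H$ is continuous, and it is
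injective on each simplex.

\subsection{Two metric estimates}

Put $r=\kappa s_0t_0$. By \eqref{eq:inball}, each $m$-simplex of
$\St(\hat p)$ contains the ball of radius $r$ about its barycentre.

\begin{lem}[displacement]
  \label{lem:displace}
  Every $x\in\St(\hat p)$ satisfies $|F_p(x)-x|<r/2$. Hence two points
  with the same image under $F_p$ are less than $r$ apart.
\end{lem}

\begin{proof}
  Let $z=F_p(x)$, and let $\sigma$ be an $m$-simplex containing $x$, of
  diameter $L$. The function $g(v)=|z-v|^2-|x-v|^2$ is affine, with
  gradient $2(x-z)$. A vertex $v$ of $\sigma$ is fixed by $F_p$ and has
  $|x-v|\leq L$, so the distortion bound gives
  \[
    (\xi^2-2\xi)L^2\leq g(v)\leq(\xi^2+2\xi)L^2 .
  \]
  Thus the oscillation of $g$ on $\sigma$ is at most $4\xi L^2$. By
  \eqref{eq:inball}, $\sigma$ contains a ball of radius $\kappa t_0L$, on
  which the oscillation is $4\kappa t_0L\,|z-x|$. So
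  $|z-x|\leq\xi L_0/(\kappa t_0)$, which is less than $r/2$ by
  \eqref{eq:xi}.
\end{proof}

\begin{lem}[room in the star]
  \label{lem:central}
  If $\lambda_p(x)\geq1/(m+1)$, then $B(\hat x,r)\subset\st(\hat p)$.
\end{lem}

\begin{proof}
  Let $y$ be a point of $\R^m\setminus\st(\hat p)$ nearest to $\hat x$.
  The segment $[\hat x,y]$ lies in $\St(\hat p)$, and along it the
  barycentric coordinate of $\hat p$ falls from $\lambda_p(x)$ to $0$.
  This coordinate is continuous and piecewise affine, with slope at most
  $1/(ms_0t_0)$, because all altitudes are at least $ms_0t_0$. Hence
  $|\hat x-y|\geq ms_0t_0/(m+1)=r$.
\end{proof}

\subsection{Openness}

\begin{lem}[openness]
  \label{lem:open}
  $H$ is an open map.
\end{lem}

\begin{proof}
  The open stars cover $\cA$, so it is enough to show that $F=F_p$ is
  open on $\st(\hat p)$. Let $x\in\st(\hat p)$. Since $F$ is injective on
  simplices, $F^{-1}(F(x))$ is finite. So every sufficiently small open
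  ball $B$ centred at $x$ has $\overline B\subset\st(\hat p)$ and
  $F(x)\notin F(\partial B)$. Let $W$ be an open ball centred at $F(x)$
  and disjoint from $F(\partial B)$. We show that $W\subset F(B)$.

  Let $Z$ be the union of the sets $F(\partial\sigma)$ over the
  $m$-simplices $\sigma$. As $F$ is bi-Lipschitz on each simplex, both
  $Z$ and $F^{-1}(Z)$ have measure zero. The nonempty open set
  $B\cap F^{-1}(W)$ therefore contains a point whose image $w$ is not
  in~$Z$. The preimages of $w$ in $B$ lie in the interiors of distinct
  $m$-simplices $\sigma_1,\dots,\sigma_k$, with $k\geq1$. Additivity of
  the degree (D2), used twice, gives
  \[
    \deg(F,B,w)=\sum_{i=1}^k\deg(F,B\cap\intr\sigma_i,w)
    =\sum_{i=1}^k\deg(F,\intr\sigma_i,w)=k .
  \]
  By (D1) the degree is nonzero at every point of $W$, and so
  $W\subset F(B)$.
\end{proof}

\subsection{Injectivity}

The \emph{fibre} of a point $x\in\cA$ is $H^{-1}(H(x))$. We call $x$
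\emph{single} if its fibre is $\{x\}$. The next lemma says that a moving
fibre cannot escape from a closed set $K$ without touching its
topological boundary $\partial K$ in $\cA$.

\begin{lem}[confinement]
  \label{lem:confine}
  Let $K\subset\cA$ be closed, and let $C\subset\cA$ be connected, with
  $H(C)\cap H(\partial K)=\emptyset$. If $K$ contains the fibre of one
  point of $C$, then it contains the fibre of every point of $C$.
\end{lem}

\begin{proof}
  Let $O=\cA\setminus K$. Then $H(O)$ is open by Lemma~\ref{lem:open},
  and $H(\overline O)$ is compact. So
  $H(C)\cap H(O)=H(C)\cap H(\overline O)$ is open and closed in the
  connected set $H(C)$. It is not all of $H(C)$, so it is empty.
\end{proof}

\begin{lem}[injectivity]
  \label{lem:inject}
  Every point of $\cA$ is single.
\end{lem}

\begin{proof}
  \emph{Vertices.} Let $q$ be a vertex and suppose $H(x)=H(q)$. The
  barycentric coordinates of $x$ sum to $1$, so some vertex $p$ has
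  $\lambda_p(x)\geq1/(m+1)$. By Lemmas \ref{lem:displace} and
  \ref{lem:central},
  \[
    \phi_p(H(q))=F_p(\hat x)\in B(\hat x,r)\subset\st(\hat p).
  \]
  Vertex sanity gives $q\in\St(p)$, so the point on the left is the
  vertex $\hat q$. As it lies in the open star of $\hat p$, we have
  $q=p$. Thus $x$ and $q$ lie in a common simplex, and $x=q$.

  \smallskip
  \emph{Barycentres.} Let $\sigma$ be an $m$-simplex of $\A$, with
  barycentre $b$, and let $p$ be one of its vertices. Take $K=\St(p)$ and
  $C=[p,b]$. On $C$ we have $\lambda_p\geq1/(m+1)$. If $x\in C$ and
  $y\in K$ have the same image, the same two lemmas give
  \begin{equation}
    \label{eq:near}
    \hat y\in B(\hat x,r)\subset\st(\hat p),
  \end{equation}
  so $y\notin\partial K$. Since $p$ is single, Lemma~\ref{lem:confine}
  puts the whole fibre of $b$ in $K$. Now \eqref{eq:near} with $x=b$,
  together with $B(\hat b,r)\subset\hat\sigma$, puts this fibre in
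  $\sigma$. As $H$ is injective on $\sigma$, the point $b$ is single.

  \smallskip
  \emph{Interior points.} Take $K=\sigma$ and $C=\relint\sigma$. Since
  $H$ is injective on $\sigma$, the sets $H(C)$ and $H(\partial K)$ are
  disjoint. Since $b$ is single, Lemma~\ref{lem:confine} puts the fibre
  of each point of $C$ in $\sigma$. So all points of $\relint\sigma$ are
  single.

  \smallskip
  \emph{All points.} The single points are now known to be dense. Suppose
  $H(x)=H(y)$ with $x\neq y$, and take disjoint open sets $N\ni x$ and
  $N'\ni y$. By Lemma~\ref{lem:open}, $N\cap H^{-1}(H(N'))$ is an open
  neighbourhood of $x$. It contains no single point, a contradiction.
\end{proof}

\subsection{Main result}
\label{sec:main}

\begin{thm}[triangulation]
  \label{thm:main}
  Let $\A$ be a compact $m$-manifold complex without boundary, and $M$ an
  $m$-manifold. Every map $H\colon\cA\to M$ that meets criteria
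  \textup{(1)--(4)} of Hypothesis~\ref{hyp:criteria} is a homeomorphism.
  In particular, this holds when \eqref{eq:xi} is replaced by
  \[
    \xi<\frac{s_0t_0^2}{12L_0},
  \]
  which is \textup{\cite[Theorem~17]{BDGW18}}.
\end{thm}

\begin{proof}
  The map $H$ is continuous, open (Lemma~\ref{lem:open}) and injective
  (Lemma~\ref{lem:inject}). Its image is open and compact, and it meets
  each of the connected sets $U_p$, because $H(p)\in U_p$. So the image
  contains every $U_p$, and equals $M$. The last assertion follows from
  $\kappa^2/2\geq\frac18>\frac1{12}$.
\end{proof}

\begin{remark}[local constants]
  Each estimate was made within one chart. So, as in \cite{BDGW18}, the
  constants $s_0$, $L_0$, $t_0$ and $\xi$ may vary with $p$.
\end{remark}

\begin{remark}[orientation is automatic]
  The orientation requirement in criterion (3) can be deleted, because
  Lemma~\ref{lem:displace}, which does not use it, implies it. Let
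  $\sigma$ be an $m$-simplex of $\St(\hat p)$ with barycentre $b$. The
  straight-line homotopy from the identity to $F_p$ moves each point by
  less than $r/2$, while $\partial\sigma$ is at distance at least $r$
  from $b$. Hence $F_p(b)\in\intr\sigma$, and the image of
  $\partial\sigma$ avoids $F_p(b)$ throughout the homotopy. By (D3),
  $\deg(F_p,\intr\sigma,F_p(b))=1$. By (D1) the degree is then $1$ on all
  of $F_p(\intr\sigma)$, which is connected and disjoint from
  $F_p(\partial\sigma)$.
\end{remark}

\appendix

\section{Facts from degree theory}
\label{app:degree}

Let $\Omega\subset\R^m$ be bounded and open, let
$F\colon\overline\Omega\to\R^m$ be continuous, and let
$w\notin F(\partial\Omega)$. The Brouwer degree $\deg(F,\Omega,w)$ is an
integer with the following standard properties
\cite[Chapter~IV]{OR09}. Only the first two are used for
Theorem~\ref{thm:main}.

\begin{enumerate}
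\item[(D1)] As a function of $w$, the degree is locally constant on
  $\R^m\setminus F(\partial\Omega)$.
\item[(D2)] If $\Omega_1,\dots,\Omega_k$ are disjoint open subsets of
  $\Omega$ whose union contains $F^{-1}(w)$, then
  $\deg(F,\Omega,w)=\sum_i\deg(F,\Omega_i,w)$. In particular, the degree
  is $0$ if $w\notin F(\Omega)$.
\item[(D3)] The degree at $w$ is unchanged by a homotopy during which the
  image of $\partial\Omega$ avoids $w$. The identity has degree $1$ at
  each $w\in\Omega$.
\end{enumerate}

\end{document}
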